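\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Iso{\operatorname{Iso}}
\newcommand\diag{\operatorname{diag}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cP{{\mathcal P}}
\newcommand\sX{{\mathscr X}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\bs{\mathbf{s}}
\newcommand\bw{\mathbf{w}}
\newcommand\bk{\mathbf{k}}
\newcommand\bt{\mathbf{t}}
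\newcommand\bfm{\mathbf{m}}
\newcommand\bfe{\mathbf{e}}
\newcommand\tp{{\mathrm t}}

\begin{document}

\title[The periodic inverse problem without hyperbolicity]
{The periodic inverse problem for energy-dependent Sturm--Liouville equations without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34A55, Secondary 34B07, 34B30, 34L40, 47E05}
\keywords{Inverse spectral problem, energy-dependent potentials, Hill discriminant, non-real eigenvalues, isospectral sets}

\begin{abstract}
We solve the periodic inverse spectral problem for energy-dependent Sturm--Liouville equations with arbitrary real potentials $p\in L_2$ and $q\in W_2^{-1}$. No positivity is assumed, so non-real and multiple eigenvalues may occur. We characterize the Hill discriminants and find that, apart from symmetry, they are restricted only at infinity. We also give a reconstruction algorithm, decide which isospectral sets are compact, relate gap lengths to smoothness, and prove that finite-gap potentials are dense. The main step is to show that almost every real divisor on the spectral curve comes from an equation without singularities.
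\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
   -y''+qy+2\la py=\la^2y
\end{equation}
with real $1$-periodic potentials, $p$ being locally in $L_2$ and $q$ locally in $W_2^{-1}$. We ask which spectra it can have under the periodic and antiperiodic conditions
\[
   y(x+1)=\pm y(x),
\]
and how to find potentials producing them. The two spectra are the zero sets of $\Delta\mp1$, where $\Delta$ is the Hill discriminant, and either of them determines~$\Delta$. The problem is thus to describe the range and the fibres of the map $(p,q)\mapsto\Delta$.

For $q=m^2-p^2$, equation~\eqref{eq:main} is the stationary Klein--Gordon equation with electrostatic potential~$p$. It is also the spectral problem behind the Kaup--Boussinesq system~\cite{Kaup}. With given boundary conditions it defines a quadratic operator pencil, called \emph{hyperbolic} if the operator $-d^2/dx^2+q+2\mu p-\mu^2$ is positive for some real~$\mu$. A hyperbolic pencil has real spectrum. In strong fields hyperbolicity is lost, the problem is self-adjoint only in an indefinite inner product, and non-real eigenvalues and Jordan chains can appear~\cite{LNT}.

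For separated boundary conditions, the inverse problem goes back to M.~Gasymov and G.~Guseinov~\cite{GG}. It was solved for hyperbolic pencils in the above class of potentials by R.~Hryniv and N.~Pronska~\cite{HP} and by N.~Pronska~\cite{Pro}. The latter paper, which is our starting point, points out that the theory is incomplete both for non-hyperbolic pencils and for periodic conditions. Without hyperbolicity, S.~Buterin and V.~Yurko~\cite{BY} proved uniqueness, and N.~Bondarenko and A.~Gaidel~\cite{BG} proved local solvability and stability, in both cases for Dirichlet data.

The periodic problem with $p=0$ was solved by V.~Marchenko and I.~Ostrovskii~\cite{MO}, and for distributional~$q$ by E.~Korotyaev~\cite{Kor}. Pencils with more regular potentials and periodic or other non-separated conditions were studied in~\cite{Gus,BKY,GN}; see also~\cite{BK} for the direct problem. To our knowledge, the existence results available for real periodic pencils all concern the situation where the spectrum is real.

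Here we remove every assumption of this kind. The answer is explicit: a real entire function is a discriminant as soon as it behaves like one at infinity (Theorem~\ref{thm:char}). No interlacing is required, and there is no implicit condition such as the solvability of a main equation. The rotation number can be prescribed as well, and its minimum decides whether the isospectral set is a compact torus or is unbounded (Theorem~\ref{thm:iso}). In particular, Borg's theorem~\cite{Borg} fails for real pencils. For example,
\begin{equation}\label{eq:example}
   p(x)=\frac{2\pi\sin2\pi x}{1+\cos^22\pi x},\qquad
   q(x)=\frac{8\pi^2\cos4\pi x}{(1+\cos^22\pi x)^2}
\end{equation}
have the same discriminant $\cos\la$ as $p=q=0$.

As in~\cite{MO}, we supplement $\Delta$ with Dirichlet data. For complex Hill and Dirac potentials, V.~Tkachenko~\cite{Tka} and A.~Makin~\cite{Mak} used the freedom in these data to make the Gelfand--Levitan equation solvable. For real pencils the freedom is restricted, since a real Dirichlet eigenvalue must lie in a gap. If $\Delta$ has too few gaps, then non-real Dirichlet eigenvalues are forced, and the reconstructed potentials may have non-integrable singularities. Our main observation is that every singularity yields a pair of entire functions that satisfies an interpolation condition and decays faster than it should. Comparing two such pairs, we show that singularities occur only for a null set of Dirichlet data, for each fixed~$\Delta$.

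Section~\ref{sec:pre} contains the definitions and the main results. In Section~\ref{sec:Dir} we pass to a Dirac system, solve the direct problem, and treat hyperbolic Dirichlet data. Section~\ref{sec:tr} introduces a transformation operator of finite rank, which is used in Section~\ref{sec:rec} to reconstruct the pencil. Singularities are removed in Section~\ref{sec:gen}, and Section~\ref{sec:iso} deals with isospectral sets and finite-gap pencils. The final section gives the algorithm and verifies~\eqref{eq:example}.

\emph{Notations.} We put $\bT=\bR/\bZ$ and $\bZ^*=\bZ\setminus\{0\}$. The subscript $\bR$ marks spaces of real functions, and an entire function is called real if it is real on~$\bR$. A dot denotes the derivative in~$\la$ and the superscript~$\tp$ transposition. By $PW$ we mean the Paley--Wiener space of entire functions of exponential type at most~$1$ that are square integrable on~$\bR$. Recall that $f\in PW$ implies $\dot f\in PW$, $f(\la)=o(e^{|\im\la|})$, and $\|(f(\xi_n))\|_{\ell_2}\le C\|f\|$ whenever $\xi_n-\pi n$ is bounded. For a given $h\in\bR$ we set
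\[
   \Omega_N:=\{\la\in\bC\mid|\la-h|<\pi(N+\tfrac12)\}.
\]

\section{Preliminaries and main results}\label{sec:pre}

A \emph{pencil} is an element $(p,q)$ of $\cP:=L_{2,\bR}(\bT)\times W^{-1}_{2,\bR}(\bT)$. We write $q=r'$, where $r$ is real, locally in $L_2$, and $r(x+1)=r(x)+q_0$. Conversely, any $p,r\in L_{2,\bR}(0,1)$ and $q_0\in\bR$ define a pencil, which depends on them continuously. Following~\cite{SS}, we put $y^{[1]}:=y'-ry$ and understand~\eqref{eq:main} as the system
\[
   y'=ry+y^{[1]},\qquad (y^{[1]})'=(2\la p-\la^2-r^2)y-ry^{[1]}.
\]
Equivalently, $y$ is locally in $W_2^1$ and solves~\eqref{eq:main} in the sense of distributions. Let $c$, $s$, $\psi$ be the solutions with
\[
   c(0)=s^{[1]}(0)=\psi^{[1]}(1)=1,\qquad c^{[1]}(0)=s(0)=\psi(1)=0,
\]
and let $a(\la):=c(1,\la)$, $b(\la):=s(1,\la)$, $d(\la):=s^{[1]}(1,\la)$. The \emph{discriminant} is half the trace of the shift $y\mapsto y(\cdot+1)$ on the space of solutions:
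\begin{equation}\label{eq:Delta}
   2\Delta=a+d+q_0b.
\end{equation}
The \emph{bands} and the \emph{gaps} are the connected components of the subsets of~$\bR$ where $|\Delta|<1$ and $|\Delta|\ge1$ respectively. A gap is \emph{open} if it is not a single point. For real $\la$, the \emph{rotation number} is
\[
   \omega(\la):=\lim_{x\to\infty}\pi n(x,\la)/x,
\]
where $n(x,\la)$ is the number of zeros of $s(\cdot,\la)$ in $(0,x]$.

\begin{definition}\label{def:SD}
For $h\in\bR$, the set $SD_h$ consists of the pairs $(\Delta,\omega)$ such that
\begin{itemize}
\item[(i)] $\Delta$ is a real entire function and $\Delta(\la)-\cos(\la-h)\in PW$;
\item[(ii)] all but finitely many zeros of $\Delta^2-1$ are real, and the lengths of the gaps are square summable;
\item[(iii)] $\omega\colon\bR\to\bR$ is continuous, $\cos\omega=\Delta$ on the bands, $\cos\omega=\operatorname{sign}\Delta$ on the gaps, and $\omega(\la)-|\la-h|\to0$ as $\la\to\pm\infty$.
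\end{itemize}
\end{definition}

\begin{theorem}\label{thm:char}
Let $h\in\bR$. There is a pencil with $\int_0^1p=h$, discriminant~$\Delta$ and rotation number~$\omega$ if and only if $(\Delta,\omega)\in SD_h$. A function $\Delta$ is the discriminant of a pencil with $\int_0^1p=h$ if and only if it satisfies \textup{(i)} and~\textup{(ii)}.
\end{theorem}

Under (i), Rouch\'e's theorem shows that for large $N$ the functions $\Delta^2-1$ and $\dot\Delta$ have $4N+2$ and $2N+1$ zeros in $\Omega_N$ respectively. Their remaining zeros, $\la_n^\pm$ and $\eta_n$ with $|n|>N$, are of the form $h+\pi n+o(1)$. The $\eta_n$ are real, and $(\eta_n-h-\pi n)\in\ell_2$. If $\la_n^\pm$ are real, then they bound a gap $\gamma_n\ni\eta_n$. Since $|\ddot\Delta|$ is close to $1$ there,
\begin{equation}\label{eq:gap}
   |\gamma_n|^2\asymp(-1)^n\Delta(\eta_n)-1 .
\end{equation}
The next theorem extends the characterization to smoother potentials.

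\begin{theorem}\label{thm:smooth}
Let $(p,q)\in\cP$ and $\kappa\ge0$. Then $(p,q)\in W_2^\kappa(\bT)\times W_2^{\kappa-1}(\bT)$ if and only if $\sum|n|^{2\kappa}|\gamma_n|^2<\infty$. The potentials are real-analytic if and only if $|\gamma_n|$ decays exponentially.
\end{theorem}

Denote by $\Iso(\Delta,\omega)$ the set of pencils with given $\Delta$ and $\omega$. To tell its elements apart we use the \emph{Dirichlet data} $(\mu_n,\rho_n)$, where $\mu_n$ are the zeros of $b$ and $\rho_n:=d(\mu_n)$. Since $a(\mu_n)d(\mu_n)=1$, these points lie on the curve
\[
   \Gamma:=\{(\mu,\rho)\in\bC^2\mid\rho\ne0,\ \rho+\rho^{-1}=2\Delta(\mu)\}.
\]
A gap is called \emph{odd} if $\sin\omega$ has opposite signs on the two adjacent bands. By (iii), $\gamma_n$ is odd for large $|n|$.

\begin{definition}\label{def:div}
A \emph{divisor} for $(\Delta,\omega)\in SD_h$ is a set $D=\{(\mu_n,\rho_n)\}_{n\in\bZ^*}\subset\Gamma$, invariant under complex conjugation, such that the $\mu_n$ are distinct, $\mu_n\in\gamma_n$ for large $|n|$, and a gap contains an odd number of the $\mu_n$ if and only if it is odd.

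An \emph{obstruction} for $D$ is a triple $(x,F,G)$, where $x\in[0,1]$ and $F,G$ are real entire functions, not both zero, such that
\begin{gather}
   |F(\la)|\le\frac{Ce^{x|\im\la|}}{(1+|\la|)^2},\qquad
   |G(\la)|\le\frac{Ce^{(1-x)|\im\la|}}{(1+|\la|)^2},\label{eq:ob1}\\
   F(\mu_n)=\rho_nG(\mu_n),\qquad n\in\bZ^*.\label{eq:ob2}
\end{gather}
A divisor without obstructions is called \emph{regular}.
\end{definition}

By~\eqref{eq:gap}, every divisor satisfies
\begin{equation}\label{eq:l2}
   (\mu_n-h-\pi n)\in\ell_2,\qquad(\rho_n-(-1)^n)\in\ell_2 .
\end{equation}

\begin{theorem}\label{thm:div}
Let $(\Delta,\omega)\in SD_h$.
\begin{itemize}
\item[(a)] Taking Dirichlet data is a bijection from the set of pencils in $\Iso(\Delta,\omega)$ for which $b$ has only simple zeros onto the set of regular divisors.
\item[(b)] Divisors exist, and almost all of them are regular, in the sense of Proposition~\ref{pro:gen}. In particular, every divisor is an $\ell_2$-limit of regular ones.
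\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:iso}
Let $(\Delta,\omega)\in SD_h$. If $\min\omega<\pi$, then $\Iso(\Delta,\omega)$ is compact and homeomorphic to a product of circles, one for each open odd gap. If $\min\omega\ge\pi$, then $\Iso(\Delta,\omega)$ is unbounded in~$\cP$.
\end{theorem}

The inequality $\min\omega<\pi$ says that the pencil is hyperbolic under the antiperiodic conditions.

\begin{theorem}\label{thm:fg}
The pencils with finitely many open gaps are dense in~$\cP$.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(a)} For every pencil, the set of pencils with the same discriminant and the same $\int_0^1p$ is unbounded and has infinitely many connected components.

\textup{(b)} Let two disjoint finite subsets of $\bC$ be given, with multiplicities, each invariant under conjugation. Then there is a pencil for which their points are zeros of $\Delta-1$ and of $\Delta+1$ respectively, with exactly these multiplicities.
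\end{corollary}

\section{Reduction to the Dirac system}\label{sec:Dir}

Let $p,r\in L_{2,\bR}(0,1)$, $h=\int_0^1p$ and $\theta(x):=\int_0^x(p-h)$. Suppose that for some real $\la=\mu_*$ equation~\eqref{eq:main} has a solution $y_*$ without zeros, and put $v:=y_*'/y_*$, so that
\begin{equation}\label{eq:Ric}
   q=v'+v^2+\mu_*^2-2\mu_*p .
\end{equation}
We use the reduction of~\cite{HP,Pro}, but allow $y_*$ to be complex. For $\la\ne\mu_*$ the substitution
\[
   g_\pm=e^{\pm i\theta}\Bigl(\frac{y'-vy}{\la-\mu_*}\pm iy\Bigr)
\]
maps the solutions of~\eqref{eq:main} bijectively onto those of the Dirac system
\begin{equation}\label{eq:ZS}
   g_\pm'=\pm i(\la-h)g_\pm+\varphi_\pm g_\mp,
\end{equation}
where
\begin{equation}\label{eq:phi}
   \varphi_\pm=\bigl(-v\pm i(p-\mu_*)\bigr)e^{\pm2i\theta}.
\end{equation}
The conditions $y(0)=y(1)=0$ turn into the Dirichlet conditions $g_+=g_-$ at $x=0$ and $x=1$. We need three known facts about~\eqref{eq:ZS} with arbitrary $\varphi_\pm\in L_2(0,1)$.

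\begin{itemize}
\item[(D1)] The fundamental matrix differs from $\diag(e^{i(\la-h)x},e^{-i(\la-h)x})$ by $o(e^{x|\im\la|})$ as $\la\to\infty$, uniformly in $x\in[0,1]$ and on compact sets of potentials. At $x=1$ the entries of the difference belong to $PW$. See, e.g., \cite{AHM,GK}.
\item[(D2)] Let $\varphi_-=\overline{\varphi_+}$, let $\mu_n$, $n\in\bZ$, be the Dirichlet eigenvalues, and let $g_\pm(0,\la)=1$. Then $\varphi_+\mapsto(\mu_n,\log|g_+(1,\mu_n)|)_{n\in\bZ}$ is a homeomorphism of $L_2(0,1)$ onto the set of pairs formed by a strictly increasing sequence in $(h+\pi n)+\ell_2$ and a real sequence in $\ell_2$. See \cite[Theorem~1.3(ii)]{KZ}, and \cite{AHM,Hry} for earlier versions.
\item[(D3)] For large $|n|$, let $\la_n^\pm$ be the periodic or antiperiodic eigenvalues and $\mu_n$ the Dirichlet eigenvalue near $h+\pi n$, and put $\delta_n=|\la_n^+-\la_n^-|+|\la_n^+-\mu_n|$. For $\kappa\ge0$, both $\varphi_\pm$ lie in $W_2^\kappa(\bT)$ if and only if $\sum|n|^{2\kappa}\delta_n^2<\infty$. Both are analytic on $\bT$ if and only if $\delta_n$ decays exponentially. This is due to P.~Djakov and B.~Mityagin~\cite{DM}.
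\end{itemize}

One can always take $\mu_*=0$ and $y_*=c(\cdot,0)+is(\cdot,0)$. As $v-r=y_*^{[1]}/y_*$ is continuous, (D1) gives, with $\phi=\la x-\int_0^xp$,
\begin{equation}\label{eq:asy}
   (\la s,\ s^{[1]},\ c)=(\sin\phi,\ \cos\phi,\ \cos\phi)+o(e^{x|\im\la|}),
\end{equation}
with the same uniformity and with remainders in $PW$ at $x=1$. By reflection, $\la\psi$ and $\psi^{[1]}$ are $O(e^{(1-x)|\im\la|})$. In particular,
\begin{equation}\label{eq:b}
   \la b(\la)=\sin(\la-h)+o(e^{|\im\la|}).
\end{equation}

\begin{lemma}\label{lem:L}
Let $b$ be any entire function satisfying~\eqref{eq:b}. Then $|b(\la)|\ge(CN)^{-1}e^{|\im\la|}$ on $\partial\Omega_N$ for large~$N$. An entire function of the form $E/b$ is constant if $E=o(e^{|\im\la|})$, and is zero if $E=o(|\la|^{-1}e^{|\im\la|})$.
\end{lemma}

\begin{proof}
Use the bound $|\sin(\la-h)|\ge\frac14e^{|\im\la|}$ on $\partial\Omega_N$ and the Cauchy estimates.
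\end{proof}

\begin{proposition}\label{pro:direct}
For every pencil with $\int_0^1p=h$ we have $(\Delta,\omega)\in SD_h$ and
\begin{equation}\label{eq:sign}
   b\sin\omega>0\quad\text{on the bands}.
\end{equation}
For large $N$, the function $b$ has $2N$ zeros in $\Omega_N$, one in each $\gamma_n$ with $|n|>N$, and no others. If they are simple, the Dirichlet data form a divisor.
\end{proposition}

\begin{proof}
Condition (i) follows from~\eqref{eq:Delta} and~\eqref{eq:asy}. By Rouch\'e's theorem, $b$ has $2N$ zeros in $\Omega_N$, and the other zeros are $\mu_n=h+\pi n+o(1)$, $|n|>N$. These are real by symmetry, and \eqref{eq:asy} gives~\eqref{eq:l2}. Hence the numbers $(-1)^n\Delta(\mu_n)-1=(|\rho_n|-1)^2/(2|\rho_n|)$ are non-negative and summable. Therefore $\la_n^\pm$ are real and $\mu_n\in\gamma_n$. Since $\Delta(\eta_n)-\Delta(\mu_n)=O(|\eta_n-\mu_n|^2)$ is summable too, \eqref{eq:gap} yields~(ii).

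For real $\la$ we use Floquet theory in its usual form. The Pr\"ufer angle of a real solution crosses multiples of $\pi$ only upwards. Its evolution over a period lifts the projective action of the monodromy matrix, and $\omega$ is the translation number of this lift. Thus $\omega$ is continuous in $(\la,p,q)$, and $\cos\omega$ is as in~(iii). On a band we have $b\ne0$ and $\pi n(1,\la)<\omega(\la)<\pi n(1,\la)+\pi$, which gives~\eqref{eq:sign}. If $|\la-h|=\pi(k+\frac12)$ with large $k\in\bN$, then by~\eqref{eq:asy} the argument of $s^{[1]}+i|\la|s$ increases by $|\la-h|+o(1)$ over $[0,1]$, so that $n(1,\la)=k$. Together with the continuity of $\omega$ and the relation $\cos\omega=\cos(\la-h)+o(1)$, this proves~(iii). The parity condition in Definition~\ref{def:div} follows from~\eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Take $\mu_*$ in a band and let $y_*$ be a Floquet solution. Its multiplier is non-real, so $y_*$ and $\overline{y_*}$ are independent and $y_*$ has no zeros. Now $v$ and $\theta$ are periodic. Hence, away from $\mu_*$, equations \eqref{eq:main} and~\eqref{eq:ZS} have the same periodic, antiperiodic and Dirichlet eigenvalues. As $\mu_n\in\gamma_n$, we get $|\gamma_n|\le\delta_n\le2|\gamma_n|$. By (D3) it remains to compare the smoothness of $(p,q)$ and of $\varphi_\pm$. We use the fact that $v\in W_2^\beta$, $\beta\ge0$, implies $v^2\in W_2^{\beta-3/4}$.

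If $(p,q)\in W_2^\kappa\times W_2^{\kappa-1}$, then by~\eqref{eq:Ric} the inclusion $v\in W_2^\beta$ improves to $v\in W_2^{\min(\kappa,\beta+1/4)}$. So $v$ and $\varphi_\pm$ lie in $W_2^\kappa$. Conversely, let $\varphi_\pm\in W_2^\kappa$. By~\eqref{eq:phi},
\begin{equation}\label{eq:theta}
\begin{aligned}
   2i(\theta'+h-\mu_*)&=\varphi_+e^{-2i\theta}-\varphi_-e^{2i\theta},\\
   -2v&=\varphi_+e^{-2i\theta}+\varphi_-e^{2i\theta}.
\end{aligned}
\end{equation}
Thus $\theta\in W_2^\beta$, $\beta\ge1$, improves to $\theta\in W_2^{\min(\kappa,\beta)+1}$. Therefore $p,v\in W_2^\kappa$ and $q\in W_2^{\kappa-1}$. In the analytic case, use that \eqref{eq:Ric} and the first equation in~\eqref{eq:theta} are analytic differential equations for $v$ and $\theta$ respectively.
\end{proof}

Let $\cH_h$ be the set of real sequences $(\mu_n,\rho_n)_{n\in\bZ^*}$ with strictly increasing $\mu_n$ and $(-1)^n\rho_n>0$ that satisfy~\eqref{eq:l2}, endowed with the $\ell_2$-metric. The following is the existence theorem of~\cite{HP,Pro} in the form we need.

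\begin{proposition}\label{pro:hyp}
Every element of $\cH_h$ is the Dirichlet data of some $p,r\in L_{2,\bR}(0,1)$ for which $\int_0^1p=h$ and the zeros of $b$ are simple. The pair $(p,r)$ can be chosen to depend continuously on the data.
\end{proposition}

\begin{proof}
Add $\mu_0=\mu_*:=(\mu_{-1}+\mu_1)/2$ and $\rho_0:=1$, and let $\varphi_+$ correspond to $(\mu_n,\log|\rho_n|)$ by (D2). For real $\la$ we have $g_-=\overline{g_+}\ne0$. The argument of $g_+(1,\la)$, continued from $x=0$, increases with $\la$ and equals $\la-h+o(1)$. So it equals $\pi n$ at $\mu_n$, and $g_\pm(1,\mu_n)=\rho_n$. The function $\theta:=\arg g_+(\cdot,\mu_*)$ therefore vanishes at $0$ and $1$, and $\theta'=\mu_*-h+\im(\varphi_+e^{-2i\theta})$. Put
\[
   p:=h+\theta',\quad v:=-\re(\varphi_+e^{-2i\theta}),\quad r:=v+\int_0^x(v^2+\mu_*^2-2\mu_*p).
\]
Then \eqref{eq:Ric} and~\eqref{eq:phi} hold. The solution $y_*=\exp\int v$ is positive, so $b(\mu_*)\ne0$. For other $\la$, the solution $(\la-\mu_*)s$ corresponds to $g_\pm$. This gives the required data, and the zeros of $b$ are simple by the count in Proposition~\ref{pro:direct}. All the steps are continuous.
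\end{proof}

\section{Transformation operator}\label{sec:tr}

We change finitely many Dirichlet data by a binary Darboux transformation~\cite{MS}, written for a first-order system of the type found in~\cite{JM}. Related formulas for~\eqref{eq:main} appear in~\cite{SatSzm,BG}. We give a proof, because we need to know exactly when the new potentials stay in our class.

Fix $p,r\in L_{2,\bR}(0,1)$, distinct numbers $z_1,\dots,z_L$ and non-zero numbers $\alpha_1,\dots,\alpha_L$ such that the set of pairs $(z_j,\alpha_j)$ is invariant under conjugation. Let $Z=\diag(z_j)$, let $\bfe_j$ be the standard basis of $\bC^L$, and let $\bs$ be the column with entries $s_j=s(\cdot,z_j)$. For a solution $y$ of~\eqref{eq:main} put
\begin{equation}\label{eq:m}
   \bfm(y):=(Z-\la)^{-1}(\bs y^{[1]}-\bs^{[1]}y).
\end{equation}
Then $\bfm(y)'=(Z+\la-2p)\bs y$. In particular, $\bfm(s)$ is entire in $\la$, as it vanishes at $x=0$. Define symmetric matrices $A(x)$, $B(x)$ and a function $\tau\in W_2^1(0,1)$ by
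\begin{equation}\label{eq:tau}
\begin{gathered}
   A_{jk}:=\alpha_j\delta_{jk}+\int_0^x(z_j+z_k-2p)s_js_k,\\
   B:=A+i\bs\bs^\tp,\qquad\tau:=\frac{\det B}{\alpha_1\cdots\alpha_L}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:tr}
Assume that $\tau$ has no zeros on $[0,1]$, and write $\tau=|\tau|e^{i\vartheta}$ with $\vartheta$ continuous and $\vartheta(0)=0$. Put
\begin{equation}\label{eq:new}
   \tilde p:=p-\vartheta',\qquad\tilde r:=r-(\log|\tau|)'+\int_0^x(p^2-\tilde p^2).
\end{equation}
For $\la\notin\{z_j\}$, the operator
\[
   \sX y:=e^{i\vartheta}\bigl(y-\bs^\tp B^{-1}(\bfm(y)+i\bs y)\bigr)
\]
maps solutions for $(p,r)$ to solutions for $(\tilde p,\tilde r)$ and preserves their values at $x=0$. Moreover, $\sX s$ is the solution $\tilde s$ of the new equation. The function $\sX c$ is meromorphic in $\la$, and its only poles are simple ones at the $z_j$, with residues $-\tilde s(\cdot,z_j)/\alpha_j$.
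\end{lemma}

\begin{proof}
We calculate with distributions. This is legitimate, since only products of the types $W_2^1\cdot W_2^{-1}$ and $L_2\cdot L_2$ occur. With $w:=(\la-p)y+iy'$ and $V:=q+p^2+ip'$, equation~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:yw}
   y'=i(\la-p)y-iw,\qquad w'=-i(\la-p)w+iVy.
\end{equation}
Let $\bw:=(Z-p)\bs+i\bs'$ and $\bk:=B^{-1}(\bfm(y)+i\bs y)$. By the definitions,
\begin{equation}\label{eq:Bk}
   (B\bk)'=\bw y+\bs w,\qquad i(Z-\la)B\bk=\bs w-\bw y.
\end{equation}
The same identities for $y=s_j$ give
\begin{equation}\label{eq:B}
   B'=\bw\bs^\tp+\bs\bw^\tp,\qquad i(ZB-BZ)=\bs\bw^\tp-\bw\bs^\tp.
\end{equation}
For $\hat y:=y-\bs^\tp\bk$ and $\hat w:=w-\bw^\tp\bk$ it follows that
\begin{equation}\label{eq:k}
   B\bk'=\bw\hat y+\bs\hat w,\qquad iB(Z-\la)\bk=\bs\hat w-\bw\hat y.
\end{equation}
Put $\sigma_0=\bs^\tp B^{-1}\bs$, $\sigma_1=\bs^\tp B^{-1}\bw$ and $\sigma_2=\bw^\tp B^{-1}\bw$. The pair $(\bs,\bw)$ solves~\eqref{eq:yw} with $Z$ in place of $\la$. Hence \eqref{eq:k} gives
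\begin{align*}
   \hat y'-i(\la-p)\hat y&=-i\hat w-\bs^\tp\bigl(\bk'+i(Z-\la)\bk\bigr)=-i(1-2i\sigma_0)\hat w,\\
   \hat w'+i(\la-p)\hat w&=iV\hat y-\bw^\tp\bigl(\bk'-i(Z-\la)\bk\bigr)=i(V+2i\sigma_2)\hat y.
\end{align*}
Conjugation merely permutes the indices in $A$ and $\bs$, so
\[
   1-2i\sigma_0=\frac{\det(B-2i\bs\bs^\tp)}{\det B}=\frac{\bar\tau}{\tau}=e^{-2i\vartheta}.
\]
From~\eqref{eq:B} we get $\tau'/\tau=2\sigma_1$ and
\begin{align*}
   \sigma_1'&=i\bs^\tp(ZB^{-1}-B^{-1}Z)\bw-i\sigma_2+iV\sigma_0-\sigma_1^2-\sigma_0\sigma_2\\
   &=iV\sigma_0-i\sigma_2-2\sigma_0\sigma_2 .
\end{align*}
Consequently,
\[
   (1-2i\sigma_0)(V+2i\sigma_2)=V-(\tau'/\tau)'=\tilde r'+\tilde p^2+i\tilde p'.
\]
Thus $(e^{i\vartheta}\hat y,e^{-i\vartheta}\hat w)$ solves~\eqref{eq:yw} for the new potentials. Also $(\sX y)(0)=y(0)$, because $\bs(0)=0$.

For two solutions $y_1,y_2$ with the same $\la$, evaluate $i\bk_1^\tp B(Z-\la)\bk_2$ once by~\eqref{eq:k} and once by~\eqref{eq:Bk}:
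\[
   (y_1-\hat y_1)\hat w_2-(w_1-\hat w_1)\hat y_2=w_1(y_2-\hat y_2)-y_1(w_2-\hat w_2).
\]
This means that $\hat y_1\hat w_2-\hat y_2\hat w_1=y_1w_2-y_2w_1$, so $\sX$ preserves Wronskians. Applying this to $c$ and $s$, we obtain $\sX s=\tilde s$, and by continuity this holds for all $\la$. In particular, $\tilde s(\cdot,z_j)=\alpha_je^{i\vartheta}\bs^\tp B^{-1}\bfe_j$. Finally, $\bfm(c)$ is the sum of $\sum_j\bfe_j/(\la-z_j)$ and an entire function, which gives the residues of~$\sX c$.
\end{proof}

\section{Reconstruction of the pencils}\label{sec:rec}

Let $D$ be a divisor for $(\Delta,\omega)\in SD_h$. Fix $N$ so large that $\mu_n\in\Omega_N$ for $|n|\le N$, while $\mu_n\in\gamma_n\subset\bR\setminus\Omega_N$ for $|n|>N$. Choose increasing real numbers $\nu_n\in\Omega_N$, $0<|n|\le N$, different from all the $\mu_k$, and put
\[
   R(\la):=\prod_{0<|n|\le N}\frac{\la-\mu_n}{\la-\nu_n}.
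\]
This function is positive on $\bR\setminus\Omega_N$ and is $1+O(1/\la)$ at infinity. Hence the sequence
\begin{equation}\label{eq:base}
   (\nu_n,(-1)^n)\ \text{ for }|n|\le N,\qquad(\mu_n,\rho_nR(\mu_n))\ \text{ for }|n|>N
\end{equation}
belongs to $\cH_h$. In the next two lemmas, $p,r$ are the potentials assigned to it by Proposition~\ref{pro:hyp}, and $c,s,\psi,a,b,d$ refer to them. The real entire function $b_D:=Rb$ satisfies~\eqref{eq:b} and has exactly the simple zeros $\mu_n$. By Lemma~\ref{lem:L}, these properties determine it.

We use the construction of Section~\ref{sec:tr} with the following $4N$ pairs $(z_j,\alpha_j)$, which we call \emph{old} and \emph{new} respectively:
\begin{equation}\label{eq:pairs}
   \bigl(\nu_n,-d(\nu_n)\dot b(\nu_n)\bigr),\qquad\bigl(\mu_n,\rho_n\dot b_D(\mu_n)\bigr),\qquad0<|n|\le N.
\end{equation}
If $j$ is an old index, then $s_j(1)=0$, and~\eqref{eq:m} gives
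\begin{equation}\label{eq:A1}
   A_{jj}(1)=0,\qquad A_{kj}(1)=\frac{d(z_j)b(z_k)}{z_k-z_j}\quad(k\ne j).
\end{equation}

\begin{lemma}\label{lem:zero}
If $\tau(x)=0$ for some $x\in[0,1]$, then $D$ has an obstruction.
\end{lemma}

\begin{proof}
Let $B(x)\xi=0$ with $\xi\ne0$. Define $\xi^*$ by $\xi^*_j=\overline{\xi_k}$ for $z_k=\overline{z_j}$. The number $(\xi^*)^\tp A(x)\xi$ is real, so
\[
   0=\im\bigl((\xi^*)^\tp B(x)\xi\bigr)=|\bs(x)^\tp\xi|^2.
\]
Therefore
\begin{equation}\label{eq:xi}
   \bs(x)^\tp\xi=0,\qquad A(x)\xi=0.
\end{equation}
The same holds for $\xi^*$. Passing to $\xi+\xi^*$ or $i(\xi-\xi^*)$, we may assume that $\xi=\xi^*$. Put
\[
   F:=\xi^\tp\bfm(s)(x),\qquad G_0:=\xi^\tp\bfm(\psi)(x),\qquad G:=RG_0.
\]
These functions of $\la$ are real on $\bR$. By~\eqref{eq:xi}, $\xi^\tp(Z-\la)^{-1}\bs(x)=O(\la^{-2})$, so \eqref{eq:m} and the bounds on $s$ and $\psi$ give~\eqref{eq:ob1} for large $|\la|$. The function $F$ is entire, and $F(z_j)=-\alpha_j\xi_j$ for all $j$ by~\eqref{eq:xi}. In particular, $F\not\equiv0$.

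Next,
\[
   \bfm(\psi)(x)=(Z-\la)^{-1}\bs(1)-\int_x^1(Z+\la-2p)\bs\psi .
\]
Thus $G_0$ can have poles only at the new points $z_j$. They are simple, with residues $-\xi_jb(z_j)$. At an old point $\la=z_j$ we have $s_j=d(z_j)\psi$, and \eqref{eq:A1} shows that $d(z_j)\bfm(\psi)(x)=A(x)\bfe_j$. Hence $G_0(z_j)=0$, and $G$ is entire. At a new point $z_j=\mu_n$ we get $G(\mu_n)=-\xi_j\dot b_D(\mu_n)=F(\mu_n)/\rho_n$. For $|n|>N$ we have $s=\rho_nR(\mu_n)\psi$ at $\la=\mu_n$, and \eqref{eq:ob2} holds again.
\end{proof}

\begin{lemma}\label{lem:data}
If $\tau$ has no zeros, then for the potentials~\eqref{eq:new} the function $\tilde b$ has exactly the simple zeros $\mu_n$, and
\begin{equation}\label{eq:norm}
   \tilde d(\mu_n)\,\dot{\tilde b}(\mu_n)=\rho_n\dot b_D(\mu_n),\qquad n\in\bZ^*.
\end{equation}
\end{lemma}

\begin{proof}
Consider the Weyl solution $\Psi:=c-(a/b)s=-\psi/b$, determined by $\Psi(0)=1$ and $\Psi(1)=0$. Its poles in $\la$ are the zeros of $b$, with the same orders. At a simple zero $\mu$ the residue is $-s(\cdot,\mu)/(d(\mu)\dot b(\mu))$. The same is true for the new equation.

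Split matrices into four square blocks according to old and new indices. By~\eqref{eq:A1}, the old--old block of $B(1)$ is zero, and hence so is the new--new block of $B(1)^{-1}$. The old components of $\bs(1)$ and of $\bfm(\psi)(1)=(Z-\la)^{-1}\bs(1)$ vanish. Therefore $(\sX\psi)(1)=0$, and the Weyl solution of the new equation is
\[
   \sX\Psi=\sX c-(a/b)\tilde s .
\]
By Lemma~\ref{lem:tr} and~\eqref{eq:pairs}, the poles at the $\nu_n$ cancel. There remain simple poles at all the $\mu_n$, with residues $-\tilde s(\cdot,\mu_n)/(\rho_n\dot b_D(\mu_n))$; for $|n|>N$ this follows from~\eqref{eq:base}.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\tilde p,\tilde r\in L_{2,\bR}(0,1)$ be any potentials for which the conclusion of Lemma~\ref{lem:data} holds. Then
\begin{equation}\label{eq:q0}
   \tilde q_0:=(2\Delta-\tilde a-\tilde d)/\tilde b
\end{equation}
is a real constant. The pencil defined by $\tilde p,\tilde r,\tilde q_0$ belongs to $\Iso(\Delta,\omega)$ and has Dirichlet data~$D$.
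\end{lemma}

\begin{proof}
By Lemma~\ref{lem:L}, $\tilde b/b_D$ is constant. Comparing asymptotics, we find that $\int_0^1\tilde p=h+\pi k$ and $\tilde b=(-1)^kb_D$ for some $k\in\bZ$. Then $\tilde d(\mu_n)=(-1)^k\rho_n$ by~\eqref{eq:norm}. The function $2(-1)^k\Delta-\tilde a-\tilde d$ lies in $PW$ and vanishes at all the $\mu_n$, so it is a real constant multiple of $\tilde b$. With this constant as $\tilde q_0$, the pencil has discriminant $(-1)^k\Delta$.

It remains to show that $k=0$. We have $b_D\sin\omega>0$ on the bands far to the right, and hence on all bands by the parity condition in Definition~\ref{def:div}. Comparing this with~\eqref{eq:sign} for the new pencil, we get $e^{i\tilde\omega}=(-1)^ke^{i\omega}$ on $\bR$. So $\tilde\omega-\omega$ is constant. By Proposition~\ref{pro:direct} its limits at $\pm\infty$ are $\mp\pi k$, whence $k=0$.
\end{proof}

Note that in these three lemmas $\omega$ and the parity condition were used only in the last paragraph.

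\begin{proof}[Proof of Theorem~\ref{thm:div}(a)]
\emph{Existence.} By Lemmas~\ref{lem:zero}--\ref{lem:close}, every regular divisor is the Dirichlet data of a pencil in $\Iso(\Delta,\omega)$ for which $b$ has simple zeros.

\emph{Regularity.} Conversely, the Dirichlet data of such a pencil form a divisor by Proposition~\ref{pro:direct}. Let $(x,F,G)$ satisfy \eqref{eq:ob1} and~\eqref{eq:ob2}. Since $s=\rho_n\psi$ at $\la=\mu_n$, the functions $F\psi(x)-Gs(x)$ and $F\psi^{[1]}(x)-Gs^{[1]}(x)$ vanish at all the $\mu_n$. They are $O(|\la|^{-2}e^{|\im\la|})$, hence zero by Lemma~\ref{lem:L}. As $s\psi^{[1]}-s^{[1]}\psi=b\not\equiv0$, we get $F=G=0$.

\emph{Uniqueness.} This is the standard argument, cf.~\cite{BY,BG}. Let a second pencil in $\Iso(\Delta,\omega)$, marked by a tilde, have the same divisor. For fixed $x\in(0,1)$ the functions
\[
   P_0:=(\tilde s\psi-s\tilde\psi)/b,\qquad P_1:=(\tilde s\psi^{[1]}-s^{[1]}\tilde\psi)/b
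\]
are entire. By Lemma~\ref{lem:L}, $P_0=0$ and $P_1$ does not depend on $\la$. Thus $\tilde s=P_1s-P_0s^{[1]}=P_1s$. Now \eqref{eq:asy} forces $\int_0^x(\tilde p-p)\in\pi\bZ$, so that $\tilde p=p$ by continuity and $P_1=1$. Hence $\tilde s=s$ and $\tilde q=q$ on $(0,1)$. We may take $\tilde r=r$ there, and \eqref{eq:Delta} gives $\tilde q_0=q_0$.
\end{proof}

\section{Removal of the obstructions}\label{sec:gen}

We now move the points of a divisor $D$ along the fixed curve $\Gamma$. The flow
\begin{equation}\label{eq:flow}
   \frac{d\mu}{dt}=\rho-\rho^{-1},\qquad\frac{d\rho}{dt}=2\rho\,\dot\Delta(\mu)
\end{equation}
preserves $\Gamma$, and for real $t$ it preserves the set of real points. Let $(\mu_n(t),\rho_n(t))$ be the solution starting at $(\mu_n,\rho_n)$, and choose $\eps_n>0$ so that it is holomorphic for $|t|<2\eps_n$.

Put $I:=\{n\in\bZ^*\mid\im\mu_n\ge0\}$. For $n\in I$, let $U_n$ be the segment $[-\eps_n,\eps_n]$ if $\mu_n$ is real, and the disc $|t|\le\eps_n$ otherwise. We take the $\eps_n$ so small that the sets $\mu_n(U_n)$ are disjoint and those with $\mu_n\notin\bR$ do not meet $\bR$. For $\bt=(t_n)\in U:=\prod_{n\in I}U_n$, the points $(\mu_n(t_n),\rho_n(t_n))$ and their conjugates form a divisor $D(\bt)$ for $(\Delta,\omega)$, because real points stay over their gaps. We equip $U$ with the product of the normalized Lebesgue measures.

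\begin{proposition}\label{pro:gen}
The divisor $D(\bt)$ is regular for almost every $\bt\in U$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one moving point.} Given an obstruction $(x,F,G)$ for $D(\bt)$, put
\[
   Q:=F^2-2\Delta FG+G^2 .
\]
By~\eqref{eq:ob2}, $Q$ vanishes at all zeros of $b_{D(\bt)}$, and $Q=O(|\la|^{-4}e^{2|\im\la|})$. If $\dot Q$ also vanished at all of them, then $Q/b_{D(\bt)}^2$ would be entire and $O(N^{-2})$ on $\partial\Omega_N$, so that $Q\equiv0$. This is impossible: on a band, $Q$ is a positive definite form in the real numbers $F(\la)$ and $G(\la)$. Since $Q$ is real, we conclude that $\dot Q(\mu_j(t_j))\ne0$ for some $j\in I$.

For $j\in I$ and $l\in\bN$, let $\cK$ be the set of all $(\bt,x,F,G)$ such that $(x,F,G)$ is an obstruction for $D(\bt)$ with $C=1$ in~\eqref{eq:ob1} and $|\dot Q(\mu_j(t_j))|\ge1/l$. By Montel's theorem $\cK$ is compact, and so is its projection to $U$. Countably many such projections cover all $\bt$ with non-regular $D(\bt)$. By Fubini's theorem, it suffices to fix $j$, $l$ and all $t_n$ with $n\ne j$, and to prove that the set $S\subset U_j$ of those $t=t_j$ that occur in $\cK$ is null. From now on we drop the index~$j$ from $\mu_j(t)$, $\rho_j(t)$, and constants may depend on the data just fixed.

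\emph{Step 2: non-degeneracy.} For an element $(t_1,x_1,F_1,G_1)$ of this section of $\cK$, set
\[
   f_1(t):=F_1(\mu(t))-\rho(t)G_1(\mu(t)).
\]
At $t=t_1$ we have $F_1=\rho G_1$ and $2\Delta=\rho+\rho^{-1}$. Differentiating $Q_1$ and using~\eqref{eq:flow}, we find at this point that
\[
   \dot Q_1=G_1\bigl[(\rho-\rho^{-1})(\dot F_1-\rho\dot G_1)-2\rho\dot\Delta G_1\bigr]=G_1\,\frac{df_1}{dt}.
\]
By~\eqref{eq:ob1}, the function $G_1(\mu(t))$ and the first two derivatives of $f_1$ are bounded on $U_j$, uniformly over $\cK$. Hence there is an $\eps>0$, the same for all elements, such that
\begin{equation}\label{eq:nondeg}
   |G_1(\mu(t_1))|\ge\eps,\qquad|f_1(t)|\ge\eps|t-t_1|
\end{equation}
for all $t\in U_j$ with $|t-t_1|\le\eps$.

\emph{Step 3: comparison of two obstructions.} Let $k\in\{1,2\}$ be the real dimension of $U_j$. It is also the number of moving points of the divisor. Fix one value of $t$, and let $b_*$ be the corresponding $b_{D(\bt)}$ divided by the $k$ linear factors that vanish at the moving points. Then $b_*$ has simple zeros exactly at the fixed points, and by Lemma~\ref{lem:L}
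\[
   |b_*(\la)|\ge C^{-1}N^{-1-k}e^{|\im\la|},\qquad\la\in\partial\Omega_N,\quad N\ge N_0.
\]
We may assume that $\mu(U_j)\subset\Omega_{N_0}$.

Take a second element $(t_2,x_2,F_2,G_2)$ with $|t_1-t_2|\le\eps$, and put $\delta:=|x_1-x_2|$. By~\eqref{eq:ob2}, the function
\[
   E:=(F_2G_1-F_1G_2)/b_*
\]
is entire, and by~\eqref{eq:ob1} we have $|E|\le CN^{k-3}e^{\pi\delta(N+1/2)}$ on $\partial\Omega_N$. Choose $N=\max(N_0,\lceil1/\delta\rceil)$, or let $N\to\infty$ if $\delta=0$. The maximum principle gives $|E|\le C\delta^{3-k}$ on $\Omega_{N_0}$. At $\la=\mu(t_1)$ the numerator of $E$ equals $G_1(\mu(t_1))f_2(t_1)$. By~\eqref{eq:nondeg} for both elements,
\begin{equation}\label{eq:key}
   |t_1-t_2|\le C|x_1-x_2|^{3-k}.
\end{equation}

Split $[0,1]$ into $M$ equal intervals. By~\eqref{eq:key}, any part of $S$ of diameter at most $\eps$ is covered by $M$ sets of diameter at most $CM^{k-3}$. Since $k(k-3)=-2$ for both values of $k$, its $k$-dimensional measure is $O(1/M)$. Letting $M\to\infty$, we see that $S$ is null.
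\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:div}(b) and~\ref{thm:char}]
Let $(\Delta,\omega)\in SD_h$ and let $N$ be large. At both ends of the interval $\Omega_N\cap\bR$ we have $\pi N<\omega<\pi N+\pi$. So this interval contains an even number $2m$ of odd gaps. Each gap contains at least two zeros of $\Delta^2-1$, counted with multiplicity. Hence $4m\le4N+2$, that is,
\begin{equation}\label{eq:mN}
   m\le N.
\end{equation}
Take one point of $\Gamma$ over every odd gap, and add $N-m$ conjugate pairs of points with distinct non-real $\mu$. This is a divisor. Proposition~\ref{pro:gen}, in which the $\eps_n$ can be arbitrarily small, completes the proof of Theorem~\ref{thm:div}(b).

By Theorem~\ref{thm:div}, $\Iso(\Delta,\omega)$ is not empty. Its elements have $\int_0^1p=h$, since $\omega$ determines $h$. Together with Proposition~\ref{pro:direct}, this proves the first assertion of Theorem~\ref{thm:char}.

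For the second, let $\Delta$ satisfy (i) and (ii), and let $N$ be large. Prescribe $\cos\omega$ as in (iii). Choose $\omega$ with values in $[\pi N,\pi N+\pi]$ between $\eta_{-N-1}$ and $\eta_{N+1}$, and with values in $[\pi n,\pi n+\pi]$ between $\eta_{\pm n}$ and $\eta_{\pm(n+1)}$ for $n>N$. The resulting function $\omega_N$ satisfies~(iii).
\end{proof}

\section{Isospectral sets and finite-gap pencils}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We first show that equality holds in~\eqref{eq:mN} if and only if $\min\omega<\pi$. The odd gaps are exactly the places where $\omega$ crosses a level in $\pi\bZ$. If $\min\omega<\pi$, then each of the levels $\pi,\dots,\pi N$ is crossed at least twice, and $m=N$.

Conversely, let $m=N$. Every gap contains a zero of $\dot\Delta$, so the odd gaps account for $2N$ of its $2N+1$ zeros in $\Omega_N$. The function $\omega$ can change its direction of monotonicity only at a gap that is not odd or at a zero of $\dot\Delta$ in a band. It decreases at the left end of $\Omega_N\cap\bR$ and increases at the right end. Hence it turns exactly once, and each odd gap contains exactly one zero of $\dot\Delta$. To make $2N$ crossings, $\omega$ must cross precisely the levels $\pi,\dots,\pi N$ on either side. Thus $\min\omega<\pi$, and the odd gaps can be listed in increasing order as $\gamma_n$, $n\in\bZ^*$, with $\omega=\pi|n|$ on~$\gamma_n$.

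\emph{The case $m=N$.} We have $|\Delta|>1$ in the interior of $\gamma_n$, so the part $\Gamma_n$ of $\Gamma$ over $\gamma_n$ is a circle or a point. By~\eqref{eq:gap}, $\prod\Gamma_n$ is a compact subset of $\cH_h$, on which the $\ell_2$-topology is the product topology. Proposition~\ref{pro:hyp} and Lemma~\ref{lem:close} map it continuously and injectively into $\Iso(\Delta,\omega)$. For any pencil in $\Iso(\Delta,\omega)$, the function $b$ has a zero in each odd gap by~\eqref{eq:sign}. By the count in Proposition~\ref{pro:direct}, these zeros are simple and there are no others. So the map is onto by Theorem~\ref{thm:div}(a), and it is a homeomorphism by compactness.

\emph{The case $m<N$.} The divisors constructed after~\eqref{eq:mN} contain a non-real $\mu$ that can be placed anywhere. By Theorem~\ref{thm:div}, pencils in $\Iso(\Delta,\omega)$ have arbitrarily large non-real Dirichlet eigenvalues $\mu$. Let $y$ be a corresponding eigenfunction of norm $1$ in $L_2(0,1)$. Then $\mu$ is a root of the real polynomial
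\[
   \la^2-2\la\int_0^1p|y|^2-\|y'\|^2+2\re\int_0^1ry'\bar y .
\]
The other root is $\bar\mu$. Since $\|y\|_\infty^2\le\|y'\|$, we obtain
\[
   |\mu|^2\le2\|r\|\,\|y'\|^{3/2}-\|y'\|^2\le2\|r\|^4 .
\]
The primitive $r$ can be chosen with $\|r\|\le C\|q\|_{W_2^{-1}(\bT)}$, so $q$ is unbounded on $\Iso(\Delta,\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) For fixed $\Delta$ and $\la$, the number $\omega(\la)$ depends continuously on the pencil and lies in a discrete set. Hence $\omega$ is constant on connected components. All the functions $\omega_N$ from the proof of Theorem~\ref{thm:char} occur, and $\min\omega_N\ge\pi N$. It remains to apply Theorem~\ref{thm:iso}.

(b) Choose $h$ so that the given sets avoid $h+\pi\bZ$, and put
\[
   \Delta(\la)=\cos(\la-h)+\frac{P(\la)\sin(\la-h)}{\prod_{j=1}^L(\la-h-\pi j)}
\]
with a real polynomial $P$ of degree less than $L$. Condition (i) is clear. For large $|n|$ we have $\Delta(h+\pi n)=(-1)^n$. So $\la_n^\pm$ are real and $(-1)^n\Delta(\eta_n)-1=O(|\eta_n-h-\pi n|^2)$, which gives (ii). If $L$ is large, Hermite interpolation yields a $P$ for which $\Delta$ has the required Taylor coefficients at the given points. Now apply Theorem~\ref{thm:char}.
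\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Join a given pencil by a segment to the constant pencil $(h,-h^2)$, for which $b=\sin(\la-h)/(\la-h)$. By the uniformity in~\eqref{eq:asy}, there is an $N$ such that along the whole segment $b$ has no zeros on $\partial\Omega_N$ and only simple zeros outside $\Omega_N$. The product of the squared differences of the $2N$ zeros in $\Omega_N$ is analytic along the segment and non-zero at one end. So it suffices to approximate a pencil for which $b$ has simple zeros. Let $D$ be its divisor.

We first close the distant gaps of $\Delta$. Let $K$ be large and $\eps_K^2:=\sum_{|n|>K}|\gamma_n|^2$. Add to the $\mu_n$ one more real point $\mu_0$. The resulting separated sequence is the zero set of the sine-type function $(\la-\mu_0)b(\la)$. By Levin's theorem \cite[Lecture~22]{Lev}, $g\mapsto(g(\mu_n))_{n\in\bZ}$ is then an isomorphism of $PW$ onto $\ell_2$. For a real sequence $\zeta$ supported in $|n|>K$ with $\|\zeta\|\le\eps_K$, let $g_\zeta$ be the real function in $PW$ with $g_\zeta(\mu_n)=\zeta_n$.

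For $|n|>K$, on the interval $|\la-h-\pi n|\le\frac12$ we have $|\ddot\Delta+\ddot g_\zeta|\ge\frac12$, and $\Delta+g_\zeta$ has exactly one critical point $\eta_n(\zeta)$ there. With $u_n:=|\dot\Delta(\mu_n)+\dot g_\zeta(\mu_n)|$ we get $|\eta_n(\zeta)-\mu_n|\le2u_n$ and
\[
   (\Delta+g_\zeta)(\eta_n(\zeta))=\Delta(\mu_n)+\zeta_n+e_n(\zeta),\qquad|e_n(\zeta)|\le Cu_n^2 .
\]
Here $\sum_{|n|>K}u_n^2\le C\eps_K^2$, because $|\dot\Delta(\mu_n)|\le C|\gamma_n|$; the constants do not depend on $K$. By~\eqref{eq:gap}, the map
\[
   \zeta\mapsto\bigl((-1)^n-\Delta(\mu_n)-e_n(\zeta)\bigr)_{|n|>K}
\]
takes values of norm at most $C\eps_K^2\le\eps_K$. It is weakly continuous, since weak convergence of $\zeta$ implies locally uniform convergence of $g_\zeta$. By the Schauder--Tychonoff theorem it has a fixed point $\zeta$.

The function $\Delta_K:=\Delta+g_\zeta$ has critical values $(-1)^n$ at $\eta_n(\zeta)$ for $|n|>K$, so only finitely many of its gaps are open. Let $D_K$ consist of $(\mu_n,\rho_n)$ for $|n|\le K$ and $(\eta_n(\zeta),(-1)^n)$ for $|n|>K$. These points lie on the curve of $\Delta_K$. As $K\to\infty$, we have $\Delta_K-\Delta\to0$ in $PW$ and $D_K\to D$ in $\ell_2$.

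Apply the construction of Section~\ref{sec:rec} to $D$ and to $D_K$, with the same $N$ and $\nu_n$. By Proposition~\ref{pro:hyp} the auxiliary potentials converge, and so $\tau_K\to\tau$ in $W_2^1(0,1)$. As $D$ is regular, $\tau$ has no zeros, and neither has $\tau_K$ for large $K$. The potentials~\eqref{eq:new} therefore converge in $L_2$. By the first paragraph of the proof of Lemma~\ref{lem:close}, $\int_0^1\tilde p_K\in h+\pi\bZ$, so this integral equals $h$ for large $K$. The same paragraph shows that \eqref{eq:q0} then produces a pencil with discriminant $\Delta_K$. The constants~\eqref{eq:q0} converge as well. By Theorem~\ref{thm:div}(a), the limit is the given pencil.
\end{proof}

\section{Reconstruction algorithm}\label{sec:alg}

Our proof finds pencils with a prescribed discriminant $\Delta$, subject to (i) and~(ii), as follows.
\begin{enumerate}
\item Choose $\omega$ satisfying (iii), and a divisor as described after~\eqref{eq:mN}.
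\item Move its points by the flow~\eqref{eq:flow} for small independent random times.
\item Solve the hyperbolic problem with data~\eqref{eq:base} by Proposition~\ref{pro:hyp}.
\item Form the determinant~\eqref{eq:tau} for the pairs~\eqref{eq:pairs}. With probability one it has no zeros on $[0,1]$.
\item Compute the potentials from \eqref{eq:new} and~\eqref{eq:q0}.
\end{enumerate}
Steps (3)--(5), applied to all regular divisors, give every pencil in $\Iso(\Delta,\omega)$ whose Dirichlet eigenvalues are simple. We have not parametrized the pencils with multiple Dirichlet eigenvalues. They can occur only if $\min\omega\ge\pi$, and all the main results other than Theorem~\ref{thm:div} include them.

We end by verifying~\eqref{eq:example}. These potentials have the Darboux form $p=-(\arg\tau)'$, $q=-p^2-(\log|\tau|)''$ with $\tau=1+i\cos2\pi x$. The substitution $y=e^{i\la x}u\,\tau/|\tau|$ turns~\eqref{eq:main} into
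\[
   u''+2i(\la-p)u'=2if'u,\qquad f:=\frac{i\tau'}{2\tau}.
\]
Since $\tau\tau''-(\tau')^2=4\pi^2\bar\tau$, we have $f'=2\pi^2i\bar\tau/\tau^2$ and hence $f''=2i(p+f)f'$. So $u=\la+f$ is a solution. It is periodic, and therefore $\Delta(\la)=\cos\la$. At $\la=0$ the solution $y$ is a multiple of $\sin(2\pi x)/|\tau|$, so that $\omega(0)=2\pi$, whereas the zero pencil has $\omega(0)=0$. Thus the rotation number is not determined by the periodic and antiperiodic spectra, even when $\int_0^1p$ is known.

\end{document}
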